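\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{CharThm}{Characterization Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Quasipositive Seifert surfaces]{Rudolph's characterization of
quasipositive Seifert surfaces, by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{INTRODUCTION; STATEMENT OF THE THEOREM}

Write $T_{n,n}$ for the set of points of the unit sphere
$S^3\subset\C^2$ at which $z^n+w^n$ is real and non-negative. It is a
fiber surface of the torus link of type $(n,n)$. This note gives a
short proof of the following theorem of Rudolph \cite{Rudolph}.

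\begin{CharThm}
Up to ambient isotopy, the quasipositive Seifert surfaces are exactly
the full subsurfaces of the surfaces $T_{n,n}$.
\end{CharThm}

All \emph{surfaces} are compact, oriented and smooth (corners are
rounded without comment). They may be disconnected, but have no closed
components; those embedded in $S^3$ are \emph{Seifert surfaces}. A
subsurface $F\subset T$ is called \emph{full} when a simple closed
curve on $F$ can bound a disk on $T$ only if it bounds one on $F$. By
\cite[Theorem 1.7]{Epstein}, a simple closed curve on a surface bounds
a disk exactly when it is null-homotopic.

We work with Baader's surfaces built on bipartite graphs
\cite{Baader}, here called \emph{grid surfaces} and given coordinates
in \S\ref{grids}. In \S\ref{onlyif} we check that they are just the
quasipositive surfaces and that $T_{n,n}$ is one of them; this yields
the easy half of the theorem. The real task is to show that a full
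subsurface $F$ of a grid surface is again a grid surface. For this we
move the pieces of $F$ that share a $0$-handle into separate, parallel
$0$-handles. In \S\ref{splitting} we see that this is an isotopy
provided the displacements satisfy certain linear inequalities. In
\S\ref{count} we see that, because $F$ is full, there are at least as
many unknowns as inequalities, so that a non-zero solution exists.

The grid model and the contents of \S\ref{onlyif} are in substance
Baader's; such a picture of a torus link fiber goes back to Lyon
\cite{Lyon}. Lemma~\ref{place}, and the aim of giving each piece of $F$
a $0$-handle of its own, come from \cite{Rudolph}. What is new, as far
as I know, is the pair of Lemmas~\ref{split} and~\ref{solve}. Other
related work is discussed in \S\ref{comparison}.

\begin{remark}
The proof treats all grid surfaces alike. It therefore shows directly
that quasipositivity is inherited by full subsurfaces, which in
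\cite{Rudolph} is a corollary.
\end{remark}

\section{BRAIDED SURFACES, GRID SURFACES, AND QUASIPOSITIVITY}
\label{grids}

Give $\R^3\subset S^3$ right-handed coordinates $(x,y,t)$, with $x$
pointing to the right, $y$ upward, and $t$ toward the viewer. Let
$\bb=(\sigma_{i(1),j(1)},\dots,\sigma_{i(k),j(k)})$ be a sequence of
\emph{positive embedded bands}
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,
(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad 1\le i<j\le n,
\]
in the braid group $B_n$. The \emph{braided surface} $S(\bb)$ has one
disk in each half-plane $\{x=i,\ t\le-1\}$, $1\le i\le n$. For
$r=1,\dots,k$ it has a band near height $y=r$, which passes in front of
the disks and joins disk $i(r)$ to disk $j(r)$ with one positive
half-twist. A Seifert surface is \emph{quasipositive} if it is ambient
isotopic to some $S(\bb)$.

We need one classical fact. Let $\nabla_n$ be the sequence
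$(\sigma_1,\dots,\sigma_{n-1})$ repeated $n$ times. Then
\begin{equation}\label{fiber}
S(\nabla_n)\text{ is ambient isotopic to }T_{n,n}.
\end{equation}
Indeed, $S(\nabla_n)$ is bounded by the $(n,n)$ torus link; it is a
fiber surface, as is the braided surface of any positive braid word in
which every generator occurs \cite{Stallings78}; and an oriented
fibered link has only one fiber surface up to isotopy.

A \emph{grid} $\Gamma=(A,B,P)$ consists of finite sets $A,B\subset\R$
and a subset $P\subset A\times B$. We also regard $\Gamma$ as a
bipartite graph, with vertices $A\sqcup B$ and edges $P$. Fix a smooth
non-decreasing function $f$ with $f(t)=0$ for $t\le-1$ and $f(t)=1$ for
$t\ge1$. For large $L$ and small $\e>0$, the \emph{grid surface}
$\Sigma(\Gamma)$ is the union of the \emph{column plates} and \emph{row
plates}
\[
U_a=\{a\}\times[-L,L]\times[-3,-1],\qquad
W_b=[-L,L]\times\{b\}\times[1,3]
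\]
($a\in A$, $b\in B$) and, for each $(a,b)\in P$, the quarter-twisted
\emph{band} from $U_a$ to $W_b$ parametrized by
\begin{equation}\label{band}
\beta_{a,b}(s,t)=\bigl(a+sf(t),\ b+s(1-f(t)),\ t\bigr),
\qquad |s|\le\e,\quad |t|\le1.
\end{equation}
Notice that $x+y=a+b+s$ on this band. Orient $\Sigma(\Gamma)$ so that
the front edges of the column plates run upward. The surface retracts
onto a copy of the graph $\Gamma$. Its isotopy type is unaffected by
the choice of $L$ and $\e$, or by an order-preserving renumbering of
$A$ and $B$. Let $K_n$ be the grid with $A=B=\{1,\dots,n\}$ and
$P=A\times B$.

\section{}\label{onlyif}

That every quasipositive surface is a full subsurface of some $T_{n,n}$
is the combination of the next two lemmas.

\begin{lemma}\label{dictionary}
Up to ambient isotopy, the grid surfaces are exactly the quasipositive
surfaces, and $\Sigma(K_n)$ is $T_{n,n}$.
\end{lemma}

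\begin{proof}
Suppose $W_b$ carries just two bands, at columns $i<j$. Together with
them it forms a single band from $U_i$ to $U_j$, in front of the column
plates. One edge of this band runs from $(i,b-\e,-1)$ to $(j,b+\e,-1)$
around the outside of $W_b$. It passes in front of the other edge,
which runs from $(j,b-\e,-1)$ to $(i,b+\e,-1)$. This is a positive
half-twist. Hence the surfaces $S(\bb)$ are the grid surfaces with two
bands on every row plate.

A row plate with one band retracts, with that band, into a column
plate. A row plate with no band is a split disk, and can be replaced by
a column plate with no band.

Finally, suppose $W_b$ carries bands at $a_1<\dots<a_k$, where $k\ge3$.
Slit the surface along the arc that starts on the edge $t=3$ of $W_b$,
crosses $W_b$ along $x=a_2$, and follows the center line $s=0$ of the
band at $a_2$ as far as $U_{a_2}$. Only one end of this arc is on the
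boundary, so the isotopy type is unchanged. The right-hand part of
$W_b$ now carries the half $s>0$ of the slit band, and the bands at
$a_3,\dots,a_k$. Translate it and them slightly upward, letting their
feet slide along the column plates. The two halves of the slit band do
not collide, since $x+y$ increases on the half where it was already
larger. We obtain a grid surface in which row $b$ has bands at
$a_1,a_2$, and a new row just above has bands at $a_2,\dots,a_k$.
Repeating this replaces the original row by
$\sigma_{a_1,a_2},\dots,\sigma_{a_{k-1},a_k}$, read upward.

Thus every grid surface is isotopic to some $S(\bb)$. For $K_n$ the
result is $S(\nabla_n)$, and \eqref{fiber} applies.
\end{proof}

\begin{lemma}\label{subgrid}
Every grid surface is ambient isotopic to a full subsurface of
$\Sigma(K_n)$ for some $n$.
\end{lemma}

\begin{proof}
Renumber so that $A,B\subset\{1,\dots,n\}$. Then
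$\Sigma(\Gamma)\subset\Sigma(K_n)$. This subsurface is full, because
the inclusion of a subgraph in a graph is $\pi_1$-injective on each
component.
\end{proof}

\section{SUBSURFACES OF GRID SURFACES}\label{splitting}

A subsurface $F$ of the interior of $\Sigma(\Gamma)$ is \emph{placed}
if it meets each plate in one or more disjoint disks, the \emph{pieces}
of $F$, and meets each band in one or more disjoint \emph{strips}
$\beta_{a,b}(I\times[-1,1])$, where $I$ is an interval. A strip $e$
joins a piece $e_-$ in a column plate to a piece $e_+$ in a row plate.
The strips in a given band are ordered by the coordinate~$s$.

\begin{lemma}\label{place}
A full subsurface of a grid surface is ambient isotopic to a full,
placed subsurface of a grid surface.
\end{lemma}

\begin{proof}
Shrink the subsurface $F$ to a thin regular neighborhood of a graph $G$
in the interior of $\Sigma(\Gamma)$. Make $G$ transverse to the arcs
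$t=0$ of the bands, with no vertices on them, and stretch a
neighborhood of each such arc over its whole band. Then $G$ meets the
bands in arcs $s=\text{const}$. A cycle of $G$ inside a plate would
bound a disk on $\Sigma(\Gamma)$, hence on $F$, which is impossible
since $F$ retracts onto $G$. So $G$ meets the plates in trees, and $F$
meets them in disks. Discard the plates and bands that $F$ misses; $F$
is still full in what remains.
\end{proof}

Let $F$ be placed, and let $h$ be a real function on its set of pieces.
For a strip $e$, put
\[
h(e)=h(e_-)+h(e_+).
\]
Call $h$ \emph{monotone} if $h(e)\le h(e')$ whenever $e$ precedes $e'$
in a band.

\begin{lemma}\label{split}
Let $F\subset\Sigma(\Gamma)$ be full and placed, and let $h$ be
monotone. Then $F$ is ambient isotopic to a full, placed subsurface of
a grid surface $\Sigma(\Gamma')$, with the same pieces and strips. Two
pieces share a plate of $\Sigma(\Gamma')$ exactly when they share a
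plate of $\Sigma(\Gamma)$ and have the same value of $h$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ smaller than the distance between any two points of
$A$, and between any two points of $B$. Multiply $h$ by a positive
constant so that $|h(D)|<\delta/4$ for every piece $D$. Define
$\Gamma'=(A',B',P')$ by
\begin{gather*}
A'=\{a+h(D): D\subset U_a\},\qquad B'=\{b+h(D): D\subset W_b\},\\
P'=\{(a+h(e_-),\,b+h(e_+)): e\text{ is a strip in the band at }(a,b)\}.
\end{gather*}
Narrowing the bands (and $F$ with them) and enlarging the plates, we
may assume that $\e<\delta/4$ and that $\e$ and $L$ serve for $\Gamma'$
as well as for $\Gamma$.

By an isotopy within the plates, arrange that each strip continues
straight on, according to formula \eqref{band}, over $|t|\le2$, and
that these lengthened strips make up all of $F\cap\{|t|\le2\}$. Let
$g$ be a smooth function to $[0,1]$ with $g(t)=1$ for $t\le1$ and
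$g(t)=0$ for $t\ge2$. For $0\le\lambda\le1$, move each point $(x,y,t)$
of $F$ by $\lambda$ times the vector
\[
\begin{array}{ll}
(h(D),\ 0,\ 0)&\text{if }t\le-2\text{ and it lies on the piece }D,\\[2pt]
\bigl(h(e_-)\,g(t),\ h(e_+)\,g(-t),\ 0\bigr)
  &\text{if }|t|\le2\text{ and it lies on the lengthened strip }e,\\[2pt]
(0,\ h(D),\ 0)&\text{if }t\ge2\text{ and it lies on the piece }D.
\end{array}
\]
These formulas fit together smoothly. They preserve $t$ and act locally
on each level of $F$ by a translation, so they define immersions of
$F$. We check that two points on the same level never meet.

Where $|t|\ge2$, each piece moves perpendicularly to its plate by less
than $\delta/4$, so the pieces stay disjoint. Where $|t|\le2$, a strip
from the band at $(a,b)$ stays in the region $|x-a|,|y-b|<\delta/2$, so
strips from different bands stay disjoint. There remain two points with
parameters $s<s'$ in the same band, lying on strips $e$ and $e'$
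(possibly equal). Put
\[
r=s'-s,\qquad u=\lambda\bigl(h(e'_-)-h(e_-)\bigr),\qquad
v=\lambda\bigl(h(e'_+)-h(e_+)\bigr).
\]
Then $r>0$, and $u+v\ge0$ by monotonicity. The $(x,y)$ coordinates of
the two moved points differ by
\[
\bigl(\,rf(t)+u\,g(t),\ \ r(1-f(t))+v\,g(-t)\,\bigr).
\]
For $|t|\le1$, the entries of this vector have sum $r+u+v>0$. For
$t\le-1$ the vector is $(u,\,r+v\,g(-t))$; if $u=0$ then $v\ge0$, and
the second entry is positive. For $t\ge1$ it is $(r+u\,g(t),\,v)$; if
$v=0$ then $u\ge0$, and the first entry is positive. So the vector is
never zero. We have an isotopy of $F$, and it extends to an ambient
isotopy.

At $\lambda=1$, a piece $D\subset U_a$ has arrived in $U_{a+h(D)}$, and
a piece $D\subset W_b$ in $W_{b+h(D)}$. Each original strip $e$ has
been translated by $(h(e_-),h(e_+),0)$ onto a strip in a band of
$\Sigma(\Gamma')$. So $F$ is placed in $\Sigma(\Gamma')$, with its
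pieces distributed as claimed.

To see that $F$ is still full, let $G$ be the graph whose vertices are
the pieces and whose edges are the strips. Up to homotopy, the
inclusions of $F$ in the two grid surfaces are the evident graph maps
$G\to\Gamma$ and $G\to\Gamma'$. The first factors through the second,
by the map $\Gamma'\to\Gamma$ that sends $a+h(D)$ to $a$ and $b+h(D)$
to $b$. So a simple closed curve on $F$ that is null-homotopic in
$\Sigma(\Gamma')$ was null-homotopic in $\Sigma(\Gamma)$, and therefore
bounds a disk on $F$.
\end{proof}

\section{}\label{count}

It remains to find monotone functions. For a placed subsurface
$F\subset\Sigma(\Gamma)$, define non-negative integers
\[
d=\#\{\text{pieces}\}-\#\{\text{plates}\},\qquad
m=\#\{\text{strips}\}-\#\{\text{bands}\}.
\]

\begin{lemma}\label{solve}
If $F$ is full and placed, then $m\le d$. If moreover $d>0$, then some
monotone function takes different values on two pieces in the same
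plate.
\end{lemma}

\begin{proof}
Let $C$ be the closure of $\Sigma(\Gamma)\setminus F$, and suppose that
a component of $C$ is a disk. If its boundary lies in
$\partial\Sigma(\Gamma)$, it is a component of $\Sigma(\Gamma)$ that
misses $F$; but $F$ meets every plate. If its boundary lies in
$\partial F$, then by fullness that curve also bounds a disk on $F$,
and the two disks form a sphere in $\Sigma(\Gamma)$, which is
impossible. So no component of $C$ is a disk, and
\[
d-m=\chi(F)-\chi(\Sigma(\Gamma))=-\chi(C)\ge0.
\]

Now let $d>0$. Select one piece in each plate. The functions $h$ that
vanish on the selected pieces form a vector space $V$ of dimension $d$.
There are $m$ pairs $e<e'$ of consecutive strips in a common band, and
the differences $h(e')-h(e)$ define a linear map $\Phi\colon V\to\R^m$.
If $\Phi$ is not injective, take $h\ne0$ in its kernel. If $\Phi$ is
injective, then it is bijective because $m\le d$; take
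$h=\Phi^{-1}(1,\dots,1)$. In both cases $h$ is monotone and non-zero,
so its value on some piece differs from its value on the selected piece
of the same plate.
\end{proof}

\begin{theorem}\label{main}
Every full subsurface of a grid surface is ambient isotopic to a grid
surface.
\end{theorem}

\begin{proof}
By Lemma~\ref{place} we may take $F\subset\Sigma(\Gamma)$ to be placed.
We argue by induction on $d$. If $d=0$, then $m=0$ by
Lemma~\ref{solve}, so there is one piece in each plate and one strip in
each band. Then $F$ and $\Sigma(\Gamma)$ are regular neighborhoods of
the same copy of $\Gamma$, and are isotopic. If $d>0$, apply
Lemma~\ref{split} to the function provided by Lemma~\ref{solve}. The
number of pieces is unchanged and the number of plates goes up, so $d$
goes down.
\end{proof}

By Lemma~\ref{dictionary}, $T_{n,n}$ is isotopic to a grid surface. Its
full subsurfaces are therefore isotopic to grid surfaces by
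Theorem~\ref{main}, and are quasipositive by Lemma~\ref{dictionary}
again. With \S\ref{onlyif}, this proves the Characterization Theorem.

\section{AN EXAMPLE, AND A COMPARISON}\label{comparison}

Let $F$ be two parallel essential annuli in the Hopf annulus
$\Sigma(K_2)$, placed so that $d=m=4$. The four differences
$h(e')-h(e)$ have sum zero for every $h$, so they cannot all be
positive. But let $h$ be $1$ on the column pieces of one annulus, $-1$
on its row pieces, and $0$ on the other annulus. This function lies in
the kernel of $\Phi$ (select the pieces of the second annulus), and one
application of Lemma~\ref{split} makes $F$ a grid surface.

The example marks the limit of the obvious contact-geometric argument.
Quasipositive surfaces are the ribbons of Legendrian graphs
\cite{BaaderIshikawa}, so one may try to make a spine of $F$ Legendrian
by the Legendrian realization principle \cite{Honda}. That principle
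requires every complementary region of the spine to reach the boundary,
and here the region between the two annuli does not. Lemma~\ref{solve}
has no need to distinguish such regions from the others. The recent
criteria for quasipositivity in \cite{KegelRen} and \cite{IidaSuzuki}
rest on convex surface theory, and the latter also on sutured Floer
homology; nothing of that kind is used above.

The original proof \cite{Rudolph} passes to a second braided model of
$T_{n,n}$, identified by Markov moves, and gives it two handle
decompositions. It then normalizes a trivalent spine by combing and
Whitehead moves, and ends with an isotopy specified by a figure. All of
these steps are replaced here by one explicit motion and one count of
dimensions.

The method has two further relatives. Stenhede \cite{Stenhede} makes a
single homologically non-trivial curve on a ribbon Legendrian by
assigning numbers to its segments in the $1$-handles and balancing them
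globally; these numbers play a part like that of $h$. And the
factorization $G\to\Gamma'\to\Gamma$ undoes identifications in the
manner of Stallings's folds \cite{Stallings83}, while separating the
sheets of a graph map by successive height functions recalls the
stackings of Louder and Wilton \cite{LouderWilton}.

\begin{thebibliography}{99}

\bibitem{Baader}
\textsc{S. Baader}: Bipartite graphs and combinatorial adjacency,
\textit{Q. J. Math.} \textbf{65} (2014), 655--664; arXiv:1111.3747.

\bibitem{BaaderIshikawa}
\textsc{S. Baader} and \textsc{M. Ishikawa}: Legendrian graphs and
quasipositive diagrams, \textit{Ann. Fac. Sci. Toulouse Math.} (6)
\textbf{18} (2009), 285--305.

\bibitem{Epstein}
\textsc{D. B. A. Epstein}: Curves on $2$-manifolds and isotopies,
\textit{Acta Math.} \textbf{115} (1966), 83--107.

\bibitem{Honda}
\textsc{K. Honda}: On the classification of tight contact structures I,
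\textit{Geom. Topol.} \textbf{4} (2000), 309--368.

\bibitem{IidaSuzuki}
\textsc{N. Iida} and \textsc{T. Suzuki}: Bennequin-sharp links are
strongly quasipositive, arXiv:2611.38740 (2026).

\bibitem{KegelRen}
\textsc{M. Kegel} and \textsc{Q. Ren}: Deciding strong quasipositivity
and quasipositivity, arXiv:2609.17341 (2026).

\bibitem{LouderWilton}
\textsc{L. Louder} and \textsc{H. Wilton}: Stackings and the $W$-cycles
conjecture, \textit{Canad. Math. Bull.} \textbf{60} (2017), 604--612.

\bibitem{Lyon}
\textsc{H. Lyon}: Torus knots in the complements of links and surfaces,
\textit{Michigan Math. J.} \textbf{27} (1980), 39--46.

\bibitem{Rudolph}
\textsc{L. Rudolph}: A characterization of quasipositive Seifert
surfaces (Constructions of quasipositive knots and links, III),
\textit{Topology} \textbf{31} (1992), 231--237; arXiv:math/0411320.

\bibitem{Stallings78}
\textsc{J. R. Stallings}: Constructions of fibred knots and links,
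\textit{Proc. Sympos. Pure Math.} \textbf{32}, Part 2 (1978), 55--60.

\bibitem{Stallings83}
\textsc{J. R. Stallings}: Topology of finite graphs,
\textit{Invent. Math.} \textbf{71} (1983), 551--565.

\bibitem{Stenhede}
\textsc{E. Stenhede}: An algorithm to Legendrian realize a curve on a
ribbon surface, arXiv:2604.08010 (2026).

\end{thebibliography}

\end{document}
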